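# When is a reduced groupoid C\*-algebra an iterated reduced crossed product?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buss, Exel and Meyer proved that $C^*_r(G,\mathcal B)\rtimes_r S\cong C^*_r(G\rtimes S,\mathcal B)$ if $\mathcal B$ is inner exact over $G$ or if $G$ is closed in $G\rtimes S$. We replace these hypotheses by a necessary and sufficient condition, in the same generality. When $G\rtimes S$ is Hausdorff and étale, we show that the isomorphism holds for all Fell bundles exactly when a certain kind of expander is absent. We deduce new cases of the isomorphism, and show that it can fail when $G\rtimes S$ is Hausdorff, principal and minimal.

## 1. Introduction

Let a unital inverse semigroup $S$ act by partial equivalences on a locally compact, locally Hausdorff groupoid $G$ with a Haar system and Hausdorff unit space $X$. Let $H=G\rtimes S$. By [BM1], such an action amounts to an *$S$-grading* of $H$, that is, an open cover $(H_t)_{t\in S}$ with
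$$H_1=G,\qquad H_tH_u=H_{tu},\qquad H_t^{-1}=H_{t^*},\qquad H_t\cap H_u=\bigcup_{v\le t,u}H_v .$$

Let $\mathcal B$ be a saturated Fell bundle over $H$, and put $B=C^*_r(H,\mathcal B)$. For open $W\subseteq H$, let $\mathfrak S(W)$ be the span of the compactly supported continuous sections over Hausdorff open subsets of $W$. Let $B(W)$ be its closure in $B$.

By [BEM, §8], $A:=B(G)$ equals $C^*_r(G,\mathcal B)$, and the spaces $A_t:=B(H_t)$ form an action of $S$ on $A$ by Hilbert bimodules. The regular representations of $H$ are induced from those of $G$. Hence the inclusions $A_t\subseteq B$ give a surjection
$$\Phi\colon C^*_r(G,\mathcal B)\rtimes_rS\longrightarrow C^*_r(H,\mathcal B).$$
The problem is to decide when $\Phi$ is injective.

### Known results

Buss, Exel and Meyer [BEM, Theorems 8.11 and 8.14] prove injectivity in two cases. The first is that $\mathcal B$ is *inner exact* over $G$, meaning that
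$$0\to C^*_r(G|_{X\setminus F},\mathcal B)\to C^*_r(G,\mathcal B)\to C^*_r(G|_F,\mathcal B)\to0\tag{1.1}$$
is exact for every closed $G$-invariant $F\subseteq X$. The second is that $G$ is closed in $H$. They also give counterexamples, all with $H$ non-Hausdorff.

To my knowledge, these remain the best results on this problem. The related results for reduced algebras in [DKR], [La] and [ACH] concern closed subgroupoids $G$. Full C\*-algebras are treated in [BM1, BM2].

### New results

Call $W\subseteq H$ *bi-invariant* if $GWG=W$.

**Theorem 1.** *The map $\Phi$ is an isomorphism if and only if*
$$B(G)\cap B(W)=B(G\cap W)\tag{1.2}$$
*for every open bi-invariant $W\subseteq H$. It suffices to check this for unions of the sets $H_t$.*

In particular, the answer depends only on $G\subseteq H$ and $\mathcal B$, and not on $S$.

Theorem 1 comes from a result about an arbitrary action $(A_t)_{t\in S}$ by Hilbert bimodules on a C\*-algebra $A$. Put $I_t=\overline{\sum_{e\le 1,t}A_e}$, which is an ideal of $A$.

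**Theorem 2.** *Let $\sigma$ be a representation of $A\rtimes S$. The map $A\rtimes S\to A\rtimes_rS$ factors through $\sigma(A\rtimes S)$ if and only if, for all $Q\subseteq S$ and $a\in A$,*
$$\sigma(a)\in\overline{\sum_{t\in Q}\sigma(A_t)}\quad\Longrightarrow\quad a\in\overline{\sum_{t\in Q}I_t}.\tag{1.3}$$
*In particular, a representation of $A\rtimes_rS$ is faithful if and only if it satisfies (1.3).*

For induced representations, [BEM, Theorem 7.3] gave a sufficient condition for faithfulness. For groups, Theorem 2 is a form of Exel's criterion for topological gradings [Ex, §19]. Criteria of a different kind, for the essential quotient of an étale groupoid C\*-algebra, are due to Hume [Hu1, Hu2].

Theorem 1 implies that exactness is needed only on certain orbit closures. Write $[x]$ for the $G$-orbit of $x\in X$.

**Theorem 3.** *Let $X$ be second countable. Suppose that (1.1) is exact for every $F$ of the form*
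$$F=\overline{[s(h)]}=\overline{[r(h)]}\qquad\text{with }h\in\overline G\setminus G .$$
*Then $\Phi$ is an isomorphism. In particular, if there is no such $h$, then $\Phi$ is an isomorphism for every Fell bundle.*

The next criterion involves no C\*-algebras. For $K\subseteq H$, a *$K$-edge* is a pair $(h',h)$ of arrows with $s(h')=s(h)$ and $h'h^{-1}\in K$. For a function $f$ on $H$, put $\nabla f(h',h)=f(h')-f(h)$. Write $Hx=s^{-1}(x)$.

**Definition.** (a) $G$ is *Hilbert-separated* in $H$ if the following holds for all compact $C\subseteq G$, compact $C'\subseteq H\setminus G$ and $\varepsilon\in(0,1)$. There are an open set $O\supseteq C'$ and continuous positive definite kernels $k_x\colon Hx\times Hx\to[0,1]$, for $x\in X$, such that
$$k_x(h,h)=1,\qquad k_x\ge1-\varepsilon\ \text{ on $C$-edges},\qquad k_x\le\varepsilon\ \text{ on $O$-edges}.$$

(b) A *boundary expander* consists of compact sets $C\subseteq G$ and $C'\subseteq H\setminus G$ and a constant $\kappa>0$ with the following property. For every open $O\supseteq C'$ there are finitely supported positive measures $\mu_O$ on $O$-edges and $\nu_O$ on $C$-edges such that $\|\mu_O\|=1$, $\|\nu_O\|\le\kappa$, and
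$$\int|\nabla f|^2\,d\mu_O\le\int|\nabla f|^2\,d\nu_O\qquad\text{for all }f\colon H\to\mathbb C.\tag{1.4}$$

**Theorem 4.** *If $H$ is Hausdorff and étale, the following are equivalent.*

1. *$\Phi$ is an isomorphism for every Fell bundle over $H$.*
2. *The map $C^*_r(G\ltimes Y)\rtimes_rS\to C^*_r(H\ltimes Y)$ is an isomorphism for every locally compact Hausdorff $H$-space $Y$ with proper surjective anchor map.*
3. *There is no boundary expander.*
4. *$G$ is Hilbert-separated in $H$.*

*The implication (4)⇒(1) holds for all $H$, whether or not Hausdorff or étale.*

Finally, we give three applications. Here $\Gamma(q)$ denotes the principal congruence subgroup of level $q$ in $\mathrm{SL}_3(\mathbb Z)$.

**Theorem 5.**

(a) *Let any discrete group $\Gamma$ act on a locally compact Hausdorff space $X$. Let $H=\Gamma\ltimes X$, let $G$ be the interior of its isotropy, and let $S$ consist of the open bisections of the groupoid of germs $H/G$. Then $\Phi$ is an isomorphism for every Fell bundle.*

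(b) *Let $H$ be the Higson–Lafforgue–Skandalis group bundle for $\mathrm{SL}_3(\mathbb Z)$ and the subgroups $\Gamma(3^n)$. Obtain $G$ by shrinking the fibre at infinity to a proper normal subgroup $N$ of finite index. Then $G$ is neither closed nor inner exact. The map $C^*_r(G)\rtimes_rS\to C^*_r(H)$ is an isomorphism if and only if $N\supseteq\Gamma(3^n)$ for some $n$.*

(c) *There is a second countable, Hausdorff, étale, principal, minimal groupoid $H=G\rtimes S$ with compact unit space such that $C^*_r(H)$ is simple and $C^*_r(G)\rtimes_rS$ is not.*

In (a), the group need not be exact and the groupoid of germs need not be Hausdorff.

## 2. Proof of Theorem 2

Let $D=A\rtimes S$. We use the following facts from [BEM].

* **(F1)** ([BEM, §2 and Remark 4.7].) The $A_t$ are closed subspaces of $D$ with $A_tA_u\subseteq A_{tu}$, $A_t^*=A_{t^*}$, and $A_t\subseteq A_u$ for $t\le u$. In particular, $A_tI_t\subseteq I_t$. The $*$-algebra $D_0=\sum_tA_t$ is dense, and its representations by bounded operators extend to $D$.
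* **(F2)** ([BEM, §4, Lemma 4.5].) There is a positive contraction $E\colon D\to A^{**}$ that factors through $A\rtimes_rS$ and is the identity on $A$. If $a\in A_t$ and $(u_i)$ is an approximate unit of $I_t$, then $E(a)$ is the weak\* limit of $au_i$.
* **(F3)** ([BEM, Proposition 4.10 and Theorem 7.4].) The GNS representations of the states $\varphi\circ E$, for pure states $\varphi$ of $A$, are jointly faithful on $A\rtimes_rS$.

We also use two standard facts about a pure state $\varphi$ of $A$. If $\varphi$ is nonzero on two ideals, it is nonzero on their product. If it is nonzero on an ideal with approximate unit $(u_i)$, then $\varphi(u_i)\to1$. In the latter case, the Cauchy–Schwarz inequality gives
$$\psi(d)=\lim_i\psi(du_i)\tag{2.1}$$
for every state $\psi$ extending $\varphi$ to a larger C\*-algebra and every $d$ in that algebra.

Let $J=\ker\sigma$. For $Q\subseteq S$, put
$$L_Q=\overline{\sum_{t\in Q}A_t},\qquad M_Q=\overline{L_Q+J},\qquad I_Q=\overline{\sum_{t\in Q}I_t}.$$
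Condition (1.3) says that $A\cap M_Q\subseteq I_Q$.

**Lemma 2.1.** *Let $R\subseteq S$ be an upward closed inverse subsemigroup containing $1$, and let $Q=S\setminus R$. Every state of $A$ that vanishes on $A\cap M_Q$ extends to a state of $D$ that vanishes on $M_Q$.*

*Proof.* Write $L=L_Q$ and $M=M_Q$. Let $D_R$ be the C\*-subalgebra $\overline{\sum_{t\in R}A_t}$.

If $t$ and $tu$ lie in $R$, then $u\ge t^*tu\in R$, so $u\in R$. Hence $RQ\subseteq Q$. Since $Q^*=Q$, also $QR\subseteq Q$. Thus $L$ and $M$ are $D_R$-bimodules, and $D_R\cap L$ and $D_R\cap M$ are closed ideals of $D_R$.

*Step 1: a state $\tau$ of $D_R$ that vanishes on $D_R\cap L$ extends to a state of $D$ that vanishes on $L$.*

Define $\psi(c+l)=\tau(c)$ for $c\in D_R$ and $l\in L$. This is well defined on $D_R+L\supseteq D_0$, and it is continuous on each $A_t$.

Write $t\sim u$ if $t^*u\in R$. This relation is symmetric. It is transitive because $t^*uu^*v\le t^*v$. So it is an equivalence relation on $\{t:t\sim t\}$, and the remaining elements are related to nothing.

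Given a finite sum $d=\sum a_t$ with $a_t\in A_t$, let $d_j$ be the sum of its terms in the $j$-th equivalence class. Then $d_j^*d_j\in D_R$ and
$$d^*d-\sum_jd_j^*d_j=\sum_{t\not\sim u}a_t^*a_u\in L .$$
Therefore $\psi(d^*d)=\sum_j\tau(d_j^*d_j)\ge0$.

For $a\in A_t$, let $c=(\|a\|^2-a^*a)^{1/2}$ in the unitisation of $A$. Then $cd\in D_0$, and
$$\|a\|^2\psi(d^*d)-\psi(d^*a^*ad)=\psi((cd)^*cd)\ge0 .$$
So $D_0$ acts by bounded operators on the GNS space of $\psi$. By (F1), this action is contractive for the norm of $D$. If $(u_i)$ is an approximate unit of $A$, it follows that
$$|\psi(d)|=\lim_i|\psi(u_idu_i)|\le\|d\|\sup_i\tau(u_i^2)\le\|d\|\qquad(d\in D_0).$$
The continuous extension of $\psi|_{D_0}$ is the required state.

*Step 2: $D=D_R+L$.*

By Step 1, $|\tau(c)|\le\operatorname{dist}(c,L)$ for all $c\in D_R$ and all states $\tau$ of $D_R/(D_R\cap L)$. The norm in a C\*-algebra is at most twice the numerical radius. Hence the map $D_R/(D_R\cap L)\to D/L$ is bounded below. It has dense range, so it is onto.

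*Step 3.* By Step 2, $M=(D_R\cap M)+L$. The given state of $A$ descends to $A/(A\cap M)$, which is a C\*-subalgebra of $D_R/(D_R\cap M)$. So it extends to a state $\tau$ of $D_R$ that vanishes on $D_R\cap M$. The extension of $\tau$ from Step 1 vanishes on $M$. ∎

**Proposition 2.2.** *Let $\varphi$ be a pure state of $A$, and let $Q_\varphi=\{t\in S:\varphi(I_t)=0\}$. Then $\varphi\circ E$ vanishes on $J$ if and only if $\varphi$ vanishes on $A\cap M_{Q_\varphi}$.*

*Proof.* By (F2), $\varphi\circ E$ vanishes on $A_t$ for $t\in Q_\varphi$. If it also vanishes on $J$, then it vanishes on $M_{Q_\varphi}$. This proves one direction.

For the converse, note that $I_1=A$, $I_{t^*}=I_t$, $I_tI_u\subseteq I_{tu}$, and $I_t\subseteq I_u$ for $t\le u$. Since $\varphi$ is pure, $R=S\setminus Q_\varphi$ satisfies the hypotheses of Lemma 2.1. So $\varphi$ extends to a state $\psi$ that vanishes on $M_{Q_\varphi}$.

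For $t\in Q_\varphi$, both $\psi$ and $\varphi\circ E$ vanish on $A_t$. For $t\in R$ and $a\in A_t$, apply (2.1) to an approximate unit of $I_t$:
$$\psi(a)=\lim_i\varphi(au_i)=\varphi(E(a)).$$
Thus $\varphi\circ E=\psi$, which vanishes on $J$. ∎

*Proof of Theorem 2.* Suppose that $J$ maps to zero in $A\rtimes_rS$. Then $E(J)=0$, so (F2) gives $E(M_Q)\subseteq I_Q^{**}$. Hence $A\cap M_Q\subseteq A\cap I_Q^{**}=I_Q$.

Conversely, assume (1.3). Every pure state $\varphi$ vanishes on $I_{Q_\varphi}$, and hence on $A\cap M_{Q_\varphi}$. By Proposition 2.2, $\varphi\circ E$ vanishes on the ideal $J$, and therefore so does its GNS representation. By (F3), $J$ maps to zero in $A\rtimes_rS$. ∎

## 3. Proof of Theorem 1

We return to groupoids. For subsets of $X$, "invariant" means $G$-invariant. The convolution formula and partitions of unity give
$$B(V)B(W)\subseteq B(VW),\qquad B(W)^*=B(W^{-1}),\qquad B\Big(\bigcup_iW_i\Big)=\overline{\sum_iB(W_i)}.\tag{3.1}$$

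If $W$ is open and bi-invariant, then $U=W\cap X$ is open and invariant, and $W\cap G=G|_U$. Each $H_t$ is bi-invariant. Put $U_t=H_t\cap X$. Since $H_t\cap G=\bigcup_{e\le1,t}H_e$, and $H_tH_e=H_e$ for these $e$, we have
$$I_t=B(G|_{U_t}),\qquad H_t\cap s^{-1}(U_t)\subseteq G.\tag{3.2}$$

*Proof of Theorem 1.* Let $\sigma\colon A\rtimes S\to B$ be the canonical map. By (3.1) and (3.2), condition (1.3) for $Q$ is equivalent to (1.2) for $W=\bigcup_{t\in Q}H_t$. So if (1.2) holds for these unions, Theorem 2 shows that $\Phi$ is injective.

Conversely, suppose that $\Phi$ is injective, so that $E$ is defined on $B$. Let $W$ be open and bi-invariant, and let $I$ be the ideal $B(G\cap W)$ of $A$. By (3.1) and (3.2), $B(W\cap H_t)I_t\subseteq I$. Thus $E(B(W\cap H_t))\subseteq I^{**}$ for all $t$, and hence $E(B(W))\subseteq I^{**}$. It follows that
$$A\cap B(W)\subseteq A\cap I^{**}=I.$$
The reverse inclusion is clear. ∎

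Let $\lambda_x$ be the regular representation of $B$ on $L^2(Hx,\mathcal B)$. We regard it as a Hilbert space representation by tensoring with a faithful representation of $\mathcal B_x$. For $f\in\mathfrak S(H)$, the operator $\lambda_x(f)$ has integral kernel $f(h'h^{-1})$.

The cosets $Gh$ form an open partition of $Hx$. So there is a projection $P_x$ onto $L^2(Gx,\mathcal B)$, where $Gx=G\cap Hx$. Put
$$\Theta_x(b)=P_x\lambda_x(b)P_x.$$
On $A$, this is the regular representation of $G$ at $x$. The kernel formula shows that, for open $W$,
$$\Theta_x(B(W))=0\qquad\text{if }W\cap G|_{[x]}=\emptyset.\tag{3.3}$$

Consequently, if $W$ is open and bi-invariant and $F\subseteq X\setminus W$ is closed and invariant, then
$$A\cap B(W)\subseteq\ker\big(A\to C^*_r(G|_F,\mathcal B)\big).\tag{3.4}$$
For $F=X\setminus W$, exactness of (1.1) says that this kernel is $B(G\cap W)$. Thus Theorem 1 contains the inner exact case of [BEM].

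## 4. Proof of Theorem 3

Fix a pure state $\varphi$ of $A$, and let $W=\bigcup_{t\in Q_\varphi}H_t$. By Proposition 2.2 and (F3), it suffices to prove that $\varphi(A\cap B(W))=0$.

Let $U$ be the union of the open invariant sets $V$ with $\varphi(B(G|_V))=0$. By (3.1), $\varphi(B(G|_U))=0$, so $F=X\setminus U$ is nonempty.

Since $\varphi$ is pure, if two open invariant sets meet $F$, then so does their intersection. Hence every open invariant set that meets $F$ meets it in a dense subset. Apply Baire's theorem to the saturations of a countable base. This gives $x\in F$ with $\overline{[x]}=F$. For open invariant $V$, we now have
$$x\in V\iff\varphi(B(G|_V))\ne0.\tag{4.1}$$
In particular, $W\cap F=\emptyset$. If (1.1) is exact for $F$, then (3.4) gives $A\cap B(W)\subseteq B(G|_U)$, and we are done.

Suppose that (1.1) is not exact for $F$. The map $\Theta=\bigoplus_{y\in X}\Theta_y$ is a completely positive contraction on $B$, and it restricts to a faithful representation of $A$. Extend $\varphi$ from $\Theta(A)$ to a state on all bounded operators, and compose with $\Theta$. This gives a state $\psi$ of $B$ that extends $\varphi$. By (3.3), $\psi$ vanishes on $B(W')$ whenever $W'$ is open and disjoint from $G$.

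It suffices to show that $\psi(A_t)=0$ for all $t\in Q_\varphi$. Suppose instead that $t\in Q_\varphi$ and $\psi(A_t)\neq0$. Note that $x\notin U_t$.

Let $V\ni x$ be open and invariant. By (4.1) and (2.1), there is $b\in B(H_tV)$ with $\psi(b)\ne0$, where $H_tV=H_t\cap s^{-1}(V)$. So $H_tV$ meets $G$. By Cauchy–Schwarz, $\varphi$ is nonzero on
$$b^*b\in B(G|_{s(H_tV)})\qquad\text{and}\qquad bb^*\in B(G|_{r(H_tV)}).$$
Using (4.1), we obtain
$$V\cap U_t\neq\emptyset,\qquad x\in s(H_tV),\qquad x\in r(H_tV).\tag{4.2}$$
The same conclusions hold for $t^*$, since $\psi(A_{t^*})\ne0$.

Taking $V=X$, we find $h\in H_t$ with $s(h)=x$. We have $h\notin G$, because $x\notin U_t$.

*The arrow $h$ lies in $\overline G$.* Let $O\subseteq H_t$ be an open neighbourhood of $h$. By (4.2), the saturation of $s(O)$ meets the invariant set $U_t$. So $s(O)$ itself meets $U_t$. By (3.2), $O$ meets $G$.

*The point $y=r(h)$ has orbit closure $F$.* Two arrows of $H_t$ with the same source have ranges in the same $G$-orbit, since $H_tH_t^{-1}\subseteq G$. Let $V$ be open and invariant.

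* If $x\in V$, then (4.2) for $t^*$ gives an arrow of $H_t$ with source $x$ and range in $V$. Hence $y\in V$.
* If $y\in V$, then $x$ lies in the open invariant set $V'=s(H_t\cap r^{-1}(V))$. By (4.2), $x\in r(H_tV')\subseteq V$.

So $x$ and $y$ lie in the same open invariant sets, and $\overline{[y]}=\overline{[x]}=F$.

The hypothesis of Theorem 3, applied to $h$, now says that (1.1) is exact for $F$. This is a contradiction. ∎

## 5. Proof of Theorem 4

The implication (1)⇒(2) follows by taking the Fell bundle of the action of $H$ on $C_0(Y)$. We prove (4)⇒(1), (3)⇒(4) and (2)⇒(3).

### (4)⇒(1), for arbitrary $H$

We verify (1.2). Let $W$ be open and bi-invariant, and put $U=W\cap X$. Let $a\in A\cap B(W)$ and $\delta>0$.

Choose $f\in\mathfrak S(G)$ and $f'\in\mathfrak S(W)$ within distance $\delta$ of $a$. They vanish outside compact sets $C\subseteq G$ and $K\subseteq W$, respectively. Choose $\varepsilon\in(0,1)$ with
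$$\varepsilon(\|f\|_I+\|f'\|_I)\le\delta,$$
where $\|\cdot\|_I$ is the usual $I$-norm. Apply (4) to $C$, $C'=K\setminus G$ and $\varepsilon$, obtaining $O$ and kernels $k_x$.

The set $K\setminus O$ is compact and lies in $W\cap G=G|_U$. Choose $v\in C_c(U)$ with $0\le v\le1$ and $v=1$ on $s(K\setminus O)$. Put
$$f_1=(1-v\circ s)f,\qquad f_1'=(1-v\circ s)f'.$$
Then $f_1'$ vanishes outside $O$, and $f-f_1\in\mathfrak S(G|_U)$. Also $\|f_1-f_1'\|\le2\delta$, because in each $\lambda_x$ we have composed $\lambda_x(f-f')$ with a contractive multiplication operator.

Fix $x\in X$. Write $k_x(h',h)=\langle\xi(h'),\xi(h)\rangle$, where $\xi$ is a continuous map into the unit sphere of a Hilbert space. Let $\xi_j$ be its coordinates in an orthonormal basis, viewed as multiplication operators. The map
$$m(T)=\sum_j\xi_j^*T\xi_j$$
is unital and completely positive, and it multiplies integral kernels by $k_x$.

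We have $|1-k_x|\le\varepsilon$ on $C$-edges and $|k_x|\le\varepsilon$ on $O$-edges. So the Schur test gives
$$\|\lambda_x(f_1)-m(\lambda_x(f_1))\|\le\varepsilon\|f\|_I,\qquad\|m(\lambda_x(f_1'))\|\le\varepsilon\|f'\|_I .$$
Hence
$$\|\lambda_x(f_1)\|\le\varepsilon\|f\|_I+\|f_1-f_1'\|+\varepsilon\|f'\|_I\le3\delta .$$
This holds for every $x$, so $\operatorname{dist}(a,B(G|_U))\le4\delta$. Letting $\delta\to0$ proves (1.2). ∎

For the rest of this section, $H$ is Hausdorff and étale.

### (3)⇒(4)

We use the duality between Hilbert space embeddings and Poincaré inequalities, as in Tessera [Te]. Compare also the relative expanders of [AT].

Suppose that (4) fails for $C,C',\varepsilon$. Put $\kappa=\varepsilon^{-1}\log(1/\varepsilon)$, and let $O\supseteq C'$ be open. For some $x$, no suitable kernel exists on the discrete space $Hx$. By compactness of $[0,1]^{Hx\times Hx}$, none exists on some finite subset $Z\subseteq Hx$.

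Let $\mathcal E_C$ and $\mathcal E_O$ be the sets of $C$-edges and $O$-edges in $Z\times Z$. No map $f$ from $Z$ to a real Hilbert space satisfies
$$\|\nabla f\|^2\le1\ \text{ on }\mathcal E_C,\qquad\|\nabla f\|^2\ge\kappa\ \text{ on }\mathcal E_O.$$
Otherwise, by Schoenberg's theorem, $\exp(-\varepsilon\|f(h')-f(h)\|^2)$ would be a suitable kernel.

The vectors $(\|\nabla f(e)\|^2)_e$ form a convex cone in $\mathbb R^{\mathcal E_C\sqcup\mathcal E_O}$, as one sees by taking direct sums. This cone is disjoint from the convex set
$$\mathcal D=\{z:\ z\le1\text{ on }\mathcal E_C,\ z\ge\kappa\text{ on }\mathcal E_O\}.$$
So there is a nonzero linear functional that is nonpositive on the cone and nonnegative on $\mathcal D$.

Since this functional is bounded below on $\mathcal D$, it has the form $z\mapsto\int z\,d\mu-\int z\,d\nu$ for positive measures $\mu$ on $\mathcal E_O$ and $\nu$ on $\mathcal E_C$. Evaluating at the corner of $\mathcal D$ gives $\|\nu\|\le\kappa\|\mu\|$. Hence $\mu\ne0$, and we may normalise so that $\|\mu\|=1$.

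Nonpositivity on the cone gives (1.4). Thus $(C,C',\kappa)$ is a boundary expander. ∎

### (2)⇒(3)

Let $(C,C',\kappa)$ be a boundary expander. We construct an $H$-space for which (2) fails. The use of weighted Laplacians follows Roe and Willett [RW].

*The space.* Fix a compact neighbourhood $K$ of $C'$. Let $\mathcal O$ be the set of open sets $O$ with $C'\subseteq O\subseteq K$, directed by reverse inclusion. Give $\Omega=\mathcal O\times H$ the discrete topology.

The map $(O,h)\mapsto r(h)$ extends to a continuous map $p$ from $\beta\Omega$ to the one-point compactification of $X$. Put $Y=p^{-1}(X)$. This is an open subset of $\beta\Omega$, and $p\colon Y\to X$ is proper and surjective.

An open bisection $V\subseteq H$ acts partially on $\Omega$ by left multiplication in the second coordinate. The induced map on ultrafilters restricts to a homeomorphism $p^{-1}(s(V))\to p^{-1}(r(V))$. These homeomorphisms are compatible with products and restrictions of bisections. So they define a continuous action of $H$ on $Y$.

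Put $B'=C^*_r(H\ltimes Y)$ and $A'=C^*_r(G\ltimes Y)$. Since $H$ acts freely on $\Omega$, the formula
$$\Pi(f)\delta_y=\sum_{s(g)=p(y)}f(g,y)\delta_{gy}$$
defines a representation of $B'$ on $\ell^2(\Omega)=\bigoplus_O\ell^2(H)$. It is a direct sum of regular representations, one for each orbit in $\Omega$. It is faithful, because $\Omega$ is dense in $Y$ and the conditional expectation $B'\to C_0(Y)$ is faithful.

We need the following observation. Let $(T_O)_{O\in\mathcal O}$ be matrices indexed by $H$, with uniformly bounded entries, supported on $K_0$-edges for one compact set $K_0$. Then
$$\bigoplus_OT_O=\Pi(f)\quad\text{for some $f\in C_c(H\ltimes Y)$ supported over $K_0$.}\tag{5.1}$$
Indeed, put $f(g,(O,h))=T_O(gh,h)$. The part of $H\ltimes Y$ over an open bisection is homeomorphic to an open subset of $\beta\Omega$, so this bounded function extends continuously there. By density, the extensions agree on overlaps. The support lies in the compact set $K_0\times_XY$.

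*The operators.* For a finitely supported positive measure $m$ on edges, put
$$\operatorname{Adj}_m(h',h)=m(h',h)+m(h,h'),\qquad\deg_m(h)=\sum_{h'}\operatorname{Adj}_m(h',h).$$
View $\deg_m$ as a diagonal matrix. The matrix $\Delta_m=\deg_m-\operatorname{Adj}_m$ satisfies $\langle f,\Delta_mf\rangle=\int|\nabla f|^2\,dm$.

Fix $O\in\mathcal O$. Write $\mu=\mu_O$, $\nu=\nu_O$ and $w=\deg_\mu+\deg_\nu$. Let $w^{-1/2}$ be zero where $w$ is zero. Define
$$a_O=w^{-1/2}(\Delta_\nu-\deg_\mu)w^{-1/2},\qquad b_O=w^{-1/2}\operatorname{Adj}_\mu w^{-1/2},\qquad\zeta_O=\frac{\sqrt w}{\|\sqrt w\|_2}.$$
All entries of $a_O$ and $b_O$ have modulus at most $1$. By (1.4),
$$a_O+b_O=w^{-1/2}(\Delta_\nu-\Delta_\mu)w^{-1/2}\ge0.$$
The matrix $\Delta_\nu$ kills the indicator function of the support of $w$, so
$$\langle\zeta_O,a_O\zeta_O\rangle=-\frac{2}{2+2\|\nu\|}\le-\frac1{1+\kappa}.\tag{5.2}$$

The matrices $a_O$ are supported on $K_0$-edges for the compact set
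$$K_0=C\cup C^{-1}\cup r(C\cup K)\cup s(C\cup K)\subseteq G.$$
The matrix $b_O$ is supported on $(O\cup O^{-1})$-edges. By (5.1), there are $a\in C_c(G\ltimes Y)$ and $b\in C_c(H\ltimes Y)$ with $\Pi(a)=\bigoplus a_O$ and $\Pi(b)=\bigoplus b_O$. Since $\Pi$ is faithful, $a+b\ge0$ in $B'$.

*The contradiction.* Place $\zeta_O$ in the $O$-th summand of $\ell^2(\Omega)$. Let $\varphi$ be a weak\* cluster point of the resulting net of vector states on $A'$. Suppose that (2) holds. Then the weak expectation $E$ of $A'\rtimes_rS$ is a positive map on $B'$. We claim that $\varphi(E(b))=0$.

By a partition of unity, $b$ is a finite sum of pointwise products $\chi b$, with $\chi\in C_c(H_t)$ for various $t$. The ideal $I_t$ of $A'$ has an approximate unit consisting of functions $v\circ p$ with $v\in C_c(U_t)$. By (F2), it suffices to show that $\varphi((\chi b)*(v\circ p))=0$.

This convolution is the function $(g,y)\mapsto\chi(g)v(s(g))b(g,y)$. By (3.2), the support $Z$ of $\chi\cdot(v\circ s)$ is a compact subset of $G$. As $H$ is Hausdorff, $Z\cup Z^{-1}$ is closed, and it is disjoint from $C'$. So all sufficiently small $O\in\mathcal O$ miss $Z\cup Z^{-1}$. For these $O$, the $O$-th block of $\Pi((\chi b)*(v\circ p))$ is zero. This proves the claim.

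Now (5.2) gives
$$0\le\varphi(E(a+b))=\varphi(a)\le-\frac1{1+\kappa},$$
which is impossible. This completes the proof of Theorem 4. ∎

**Remark.** The Hausdorff assumption cannot be dropped from (1)⇒(4). If $H$ is étale and non-Hausdorff and $G=X$, then (1) holds by inner exactness. Choose $g\in\overline X\setminus X$, let $C'=\{g\}$, and let $C$ be a compact neighbourhood of $s(g)$ in $X$. Every open $O\supseteq C'$ meets $C$, so (4) fails for $\varepsilon<1/2$.

## 6. Proof of Theorem 5

The following consequence of Theorem 4 holds for arbitrary $H$. Taking $L=G$ recovers the closed case of [BEM].

**Corollary 6.1.** *Suppose that every compact subset of $G$ lies in an open subgroupoid $L\supseteq X$ whose closure in $H$ is contained in $G$. Then $\Phi$ is an isomorphism for every Fell bundle.*

*Proof.* Given $C$ and $C'$, choose such an $L\supseteq C$. Put $O=H\setminus\overline L$ and $k_x(h',h)=1_L(h'h^{-1})$. This kernel is the indicator function of an equivalence relation with open classes, so it is continuous and positive definite. It equals $1$ on $C$-edges and $0$ on $O$-edges. Hence $G$ is Hilbert-separated. ∎

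If $H$ is étale and $G$ is an open normal subgroup bundle, then $H/G$ is an étale groupoid, possibly non-Hausdorff. The preimages of its open bisections grade $H$ with unit fibre $G$. We use this grading in (a) and (b).

### (a) Groupoids of germs

Let $C\subseteq G$ be compact, and choose a compact neighbourhood $C_1\subseteq G$ of $C$. Put $F_y=\{\gamma:(\gamma,y)\in C_1\}$.

Only finitely many $\gamma$ occur in these sets, and each occurs for a closed set of points $y$. So $F_{y'}\subseteq F_y$ for all $y'$ near $y$. It follows that the subgroup bundle
$$L_1=\{(\gamma,y):\gamma\in\langle F_y\rangle\}\subseteq G$$
is closed in $\Gamma\ltimes X$. The subgroupoid generated by $X$ and the interior of $C_1$ is open, contains $C$, and lies in $L_1$. Corollary 6.1 applies. ∎

### (b) Congruence subgroups

Let $\Gamma=\mathrm{SL}_3(\mathbb Z)$, $\Gamma_n=\Gamma(3^n)$ for $n\ge0$, and $\Gamma_\infty=\{1\}$. Let $X=\mathbb N\cup\{\infty\}$. The groupoid of [HLS] is
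$$H=\bigsqcup_{n\in X}\{n\}\times\Gamma/\Gamma_n,$$
with the quotient topology from $X\times\Gamma$. It is Hausdorff and étale. The subgroupoid $G=H|_{\mathbb N}\cup(\{\infty\}\times N)$ is open, normal, dense and proper. In particular, it is not closed.

Each $\gamma\in\Gamma$ defines a global bisection of $H$, and hence a unitary in $B=C^*_r(H)$. The group $N$ has property (T). Let $z\in A$ be the image of its Kazhdan projection. In each representation, $z$ is the projection onto the $N$-invariant vectors.

Thus $\lambda_\infty(z)=0$, while $\|\lambda_n(z)\|=1$ for all finite $n$. Every $c\in B(G|_{\mathbb N})$ satisfies $\|\lambda_n(c)\|\to0$, so $z\notin B(G|_{\mathbb N})$. As in [HLS], this shows that $G$ is not inner exact.

Suppose that $N\supseteq\Gamma_{m_0}$. For $m\ge m_0$, the sets
$$L_m=\{(n,\gamma\Gamma_n):n<m\text{ or }\gamma\in N\}$$
are clopen subgroupoids of $H$. They increase, and their union is $G$. By Corollary 6.1, $\Phi$ is an isomorphism, even for all Fell bundles.

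Suppose instead that $N$ contains no $\Gamma_n$ with $n$ finite. Then $N\Gamma_n/N$ is a decreasing sequence of nontrivial finite groups. So there is
$$\gamma\in\bigcap_{n<\infty}N\Gamma_n\setminus N.$$
For finite $n$, this element fixes every $N$-invariant vector of $\ell^2(\Gamma/\Gamma_n)$. In $\ell^2(\Gamma)$, there are no nonzero $N$-invariant vectors. Hence
$$\gamma z=z\quad\text{on }\ell^2(\Gamma/\Gamma_n)\text{ for all }n\le\infty.\tag{6.1}$$
So $z=\gamma z\in A\cap B(\gamma G)$. But $G\cap\gamma G=G|_{\mathbb N}$, and $z\notin B(G|_{\mathbb N})$. Thus (1.2) fails for $W=\gamma G$. ∎

### (c) A minimal principal counterexample

We first make the example in (b) principal, using a profinite completion as in [AFS]. We then spread it along an odometer to make it minimal. A minimal groupoid with a related failure of exactness appears in [Bo].

Keep $\Gamma$ and $\Gamma_n$, take $N=\Gamma(2)$, and choose $\gamma\notin N$ satisfying (6.1). Let $P=\mathrm{SL}_3(\mathbb Z_3)$, let $P_n$ be its congruence subgroup of level $3^n$, and put $P_\infty=\{1\}$. Let $\operatorname{val}\colon\mathbb Z_2\to\mathbb N\cup\{\infty\}$ be the valuation on the $2$-adic integers.

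*The groupoid.* On $\mathbb Z_2\times P^{\mathbb Z}$, identify $(\theta,y)$ with $(\theta,y')$ when
$$y_j^{-1}y_j'\in P_{\operatorname{val}(\theta-j)}\qquad\text{for all }j\in\mathbb Z.$$
This is a closed equivalence relation, so the quotient is compact and metrisable.

Let $\Sigma=\bigoplus_{\mathbb Z}\Gamma$ and $\Lambda=\Sigma\rtimes\mathbb Z$. The group $\Lambda$ acts on the quotient. The subgroup $\Sigma$ acts by coordinatewise left multiplication, and the generator of $\mathbb Z$ sends $(\theta,(y_j))$ to $(\theta+1,(y_{j-1}))$.

Let $X$ be a minimal nonempty closed $\Lambda$-invariant subset. The projection $\pi\colon X\to\mathbb Z_2$ is onto, since the odometer is minimal. The stabiliser of a point $x\in X$ is
$$\Lambda_x=\bigoplus_j\Gamma_{\operatorname{val}(\pi(x)-j)}.\tag{6.2}$$
A nontrivial element of $\Gamma$ lies in only finitely many $\Gamma_n$, and not in $\Gamma_\infty$. So every element of $\Lambda$ has a clopen fixed-point set.

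Hence the groupoid of germs $H$ of this action is Hausdorff and principal. It is also étale, second countable and minimal. Therefore $C^*_r(H)$ is simple [Re, Proposition II.4.6].

*The grading.* For $\theta\in\mathbb Z$, let $\Sigma_\theta$ consist of the elements of $\Sigma$ whose $\theta$-th coordinate lies in $N$. For $\theta\in\mathbb Z_2\setminus\mathbb Z$, put $\Sigma_\theta=\Sigma$. These groups form a normal subgroup bundle of $\Lambda\ltimes\mathbb Z_2$. The bundle is open, since each element of $\Sigma$ lies in all but finitely many $\Sigma_\theta$. Let $\mathcal K$ be the quotient étale groupoid, and let $S$ be its inverse semigroup of open bisections.

By (6.2), $\Lambda_x\subseteq\Sigma_{\pi(x)}$. So $[\alpha,x]\mapsto[\alpha,\pi(x)]$ is a continuous functor $H\to\mathcal K$. Each arrow of $\mathcal K$ with source $\pi(x)$ lifts to an arrow with source $x$. It follows that the preimages $H_t$ of the bisections $t\in S$ form an $S$-grading. Put $G=H_1$.

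*Failure of (1.2).* Embed $\Gamma$ in $\Sigma$ at coordinate $0$. The bisections defined by elements of $N$ lie in $G$, so the Kazhdan projection of $N$ gives an element $z\in A$.

By (6.2), each regular representation of $H$ restricts on $\Gamma$ to a direct sum of representations $\ell^2(\Gamma/\Gamma_n)$ with $n\le\infty$. By (6.1),
$$z=\gamma z\in A\cap B(\gamma G).$$
The set $\gamma G$ is one of the $H_t$, and $G\cap\gamma G=G|_U$ for $U=\pi^{-1}(\mathbb Z_2\setminus\{0\})$.

If $z$ belonged to $B(G|_U)$, there would be $v\in C_c(\mathbb Z_2\setminus\{0\})$ with $\|z(1-v\circ\pi)\|<1$. Choose $x\in X$ with $\pi(x)\ne0$ and $v(\pi(x))=0$. The orbit $\Gamma x$ is finite and lies in a single fibre of $\pi$. In the regular representation on $\ell^2(\Lambda x)$, the indicator function of this orbit is fixed by $z(1-v\circ\pi)$. This contradicts the norm bound.

So (1.2) fails. By Theorem 1, $\ker\Phi$ is a nonzero proper ideal of $C^*_r(G)\rtimes_rS$. ∎
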